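\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title{Finding a Most Stable Matching\\ under Random Tie-Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two-sided matching markets in which every agent's ties are broken independently and uniformly at random, and we look for the matching that is most likely to be stable. This problem is NP-hard. We show that it is hard only when every matching is very unlikely to be stable: with $n$ agents and optimal stability probability $p^*$, a randomized algorithm finds an exactly optimal matching in time polynomial in $n$ and $1/p^*$. Ties may have any size and may occur on both sides. In particular, the problem has a fully polynomial approximation scheme with additive error. The proof shows that the stability probability is log-supermodular on a random lattice of matchings, and that this lattice contains the optimum with probability at least $(p^*)^9$. The polynomial dependence on $1/p^*$ is necessary under the Exponential Time Hypothesis. The result does not extend to general independent lotteries over preference lists, where additive error $1/100$ is NP-hard to achieve even if $p^*\ge 0.9$.
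\end{abstract}

\section{Introduction}

We study the \emph{Stable Marriage problem} \cite{GS62} when the preference lists contain ties that will later be resolved at random. A tie may stand for a priority class that is ordered by lottery, or for candidates whom an agent has not yet compared. A planner who must commit to a matching in advance would like to choose a \emph{most stable matching}, one that has the highest probability of being stable once the ties are resolved.

This objective was proposed by Aziz, Bir\'o, Gaspers, de Haan, Mattei and Rastegari \cite{ABG20}. They proved that optimizing it is NP-hard, and gave a polynomial-time algorithm for a constant number of uncertain agents, all on the same side. The problem is also hard for uncertain pairwise comparisons \cite{ABF22}. For a feature-based model of uncertainty, Zhang and Yokoo \cite{ZY26} prove NP-hardness and obtain the approximation ratio $(1/n)^n$. Other algorithms start from a known base profile. Mai and Vazirani \cite{MV18} find the stable matching of the base profile that is most likely to survive one random upward shift in one list; see \cite{GMRV26} for later developments. Like earlier work on weighted stable matchings \cite{ILG87} and the recent minimum cut framework of Faenza, Foussoul and He \cite{FFH25}, that algorithm optimizes over the lattice of stable matchings of a fixed strict profile.

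The hardness proof in \cite{ABG20} separates two probabilities that are both exponentially small. It therefore says nothing about the markets in which the objective is most useful. If some matching is stable with probability $0.99$, or $1/n$, can it be found efficiently? Sampling alone does not answer this. The desired matching is often stable for a sampled profile, but that profile can have exponentially many stable matchings. We give a positive answer. To our knowledge, no polynomial-time algorithm was known even under the promise that the optimum is at least $0.99$.

The following small market illustrates the objective. Lists run from best to worst, and parentheses enclose ties.

\begin{example}\label{ex:one}
There are four men and five women.
\[
\begin{array}{ll@{\qquad\qquad}ll}
m_1: & (w_1\ w_2\ w_0) & w_0: & m_1\\
m_2: & (w_2\ w_1) & w_1: & (m_2\ m_1\ m_3)\\
m_3: & w_3\ w_1\ w_4 & w_2: & (m_1\ m_2)\\
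m_4: & w_4\ w_3 & w_3: & m_4\ m_3\\
 & & w_4: & m_3\ m_4
\end{array}
\]
Put $\alpha=\{m_1w_1,m_2w_2\}$, $\alpha'=\{m_1w_2,m_2w_1\}$, $\gamma=\{m_3w_3,m_4w_4\}$ and $\gamma'=\{m_3w_4,m_4w_3\}$. If the ties are broken in the order written, then $\alpha\cup\gamma$, $\alpha'\cup\gamma$, $\alpha\cup\gamma'$ and $\alpha'\cup\gamma'$ are all stable. Under random tie-breaking they are stable with probabilities $5/16$, $5/16$, $25/144$ and $1/6$, respectively.
\end{example}

\subsection{Uncertainty Models}

We use the two independent models of \cite{ABG20}. Lists may be incomplete in both.
\begin{itemize}
\item \textbf{Compact Indifference Model}: The input is a list with ties for each agent. All ties are ordered independently and uniformly at random.
\item \textbf{Lottery Model}: The input gives each agent an explicit distribution over strict lists. The agents draw their lists independently.
\end{itemize}

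\subsection{Computational Problems}

Let $n$ be the total number of agents. Write $p(\mu)$ for the probability that a matching $\mu$ is stable, and put $p^*=\max_\mu p(\mu)$. Our main problem is the first of the following two.
\begin{itemize}
\item \textsc{MatchingWithHighestStabilityProbability}: Find $\mu$ with $p(\mu)=p^*$.
\item \textsc{StabilityProbability}: Given $\mu$, compute $p(\mu)$.
\end{itemize}

\subsection{Results}

Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) is that, in the compact indifference model, a most stable matching and its exact stability probability can be computed in randomized time $\poly(n,1/p^*)$. There is no restriction on the number, size or position of the ties. Table~\ref{tab:results} lists this result, its companions, and the lower bounds that delimit it.

\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Model & Task & Complexity & \\
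\midrule
Compact indifference & most stable matching & $\poly(n,1/p^*)$ & Cor.~\ref{cor:main}\\
 & $p(\mu)\ge p^*-\varepsilon$ & $\poly(n,1/\varepsilon)$ & Cor.~\ref{cor:main}\\
 & exact value of $p(\mu)>0$ & $\poly(n,1/p(\mu))$ & Thm.~\ref{thm:exact}\\
\quad school choice & most stable matching & $\poly(n)/p^*$ & Thm.~\ref{thm:school}\\
\quad one-sided ties of size 2 & is $p^*\ge q$? & no $\poly(n)\,q^{-o(1)}$ (ETH) & Thm.~\ref{thm:hard}\\
 & $p^*\ge2^{-n^\varepsilon}$ or $p^*\le2^{-n^{1-\varepsilon}}$? & NP-hard & Thm.~\ref{thm:hard}\\
\midrule
Lottery, one-sided, & $p(\mu)\ge p^*-1/100$ & NP-hard & Thm.~\ref{thm:lottery}\\
\quad two lists per agent & $p(\mu)\ge\varepsilon$, given $p^*\ge1-\varepsilon$ & Unique Games hard & Thm.~\ref{thm:lottery}\\
\bottomrule
\end{tabular}
\caption{Our results. The algorithms for finding matchings are randomized.}
\label{tab:results}
\end{table}

The algorithm rests on a structural theorem. Fix one tie-breaking and consider its lattice of stable matchings. If $-\ln p$ were submodular on this lattice, we could minimize it there. Example~\ref{ex:one} shows that it need not be. We identify a single obstruction and prove that $-\ln p$ is submodular on every sublattice that avoids it (Theorem~\ref{thm:lsm}). We then remove the obstruction by a random deletion of pairs, under which any given matching $\mu$ survives with probability at least $p(\mu)^9$ (Theorem~\ref{thm:isolate}). For two-sided ties the resulting polynomial has a large degree, which we have not tried to reduce.

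\section{Preliminaries}

An instance has a set $M$ of men, a set $W$ of women, and a set $E\subseteq M\times W$ of acceptable pairs. For a matching $\mu$ and an agent $a$, let $\mu(a)$ be the pair of $\mu$ containing $a$, or $\varnothing$ if there is none. In the compact indifference model, $a$ gives each pair $e$ containing $a$ a rank $r_a(e)\in\{0,\dots,n-1\}$. Smaller ranks are better, equal ranks form a tie, and $r_a(\varnothing)=n$. Under strict lists, a pair $e\notin\mu$ \emph{blocks} $\mu$ if both its members prefer it to what they have in $\mu$, and $\mu$ is \emph{stable} if no pair blocks it.

A pair $e\in E\setminus\mu$ is a \emph{threat} to $\mu$ if $r_a(e)\le r_a(\mu(a))$ for both $a\in e$. A member of a threat is \emph{tight} if equality holds for that member. Only threats can block. The matching is \emph{weakly stable} if every threat has a tight member, which is equivalent to $p(\mu)>0$. A threat with two tight members is a \emph{double threat}.

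We express $p(\mu)$ as an integral, as Knuth \cite{Knu76} did for uniformly random lists. Let agent $a$ give each option $e$, including $\varnothing$, an independent uniform score in $[r_a(e),r_a(e)+1)$, and prefer lower scores. Let $u_a$ be the score of $\mu(a)$. Define
\[
F_{a,e}(y)=\min\{1,\max\{0,\,y-r_a(e)\}\},\qquad
Q(\mu)=\prod_{a}\bigl[r_a(\mu(a)),\,r_a(\mu(a))+1\bigr).
\]
The vector $u$ is uniform in $Q(\mu)$. Given $u$, the pairs outside $\mu$ block independently, so
\begin{equation}\label{eq:int}
p(\mu)=\int_{Q(\mu)}\ \prod_{e=(m,w)\in E\setminus\mu}\bigl(1-F_{m,e}(u_m)F_{w,e}(u_w)\bigr)\,du .
\end{equation}
For a weakly stable $\mu$, substituting $x_a=u_a-r_a(\mu(a))$ gives
\begin{equation}\label{eq:threat}
p(\mu)=\int_{[0,1]^n}\ \prod_{e\text{ a threat}}\Bigl(1-\prod_{a\text{ tight in }e}x_a\Bigr)\,dx .
\end{equation}

Let $V$ be a set of $N$ elements, two of which are called $\top$ and $\bot$. A \emph{ring family} on $V$ is specified by a list of implications $i\Rightarrow j$ between elements of $V$. It consists of the sets $S\subseteq V$ that contain $\top$, omit $\bot$, and contain $j$ whenever they contain $i$, for every listed implication. It is closed under union and intersection, and its emptiness is a reachability question. A function $f$ on it is \emph{submodular} if $f(A\cup B)+f(A\cap B)\le f(A)+f(B)$ for all members $A,B$. A rational submodular function on a nonempty ring family can be minimized in polynomial time, given an oracle for its values \cite{GLS88,Sch03}.

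We need three classical facts about a strict profile $\sigma$ \cite{GI89,RS90}. Here $\mu$ and $\nu$ are stable under $\sigma$, and a \emph{stable pair} is a pair that belongs to some stable matching.
\begin{itemize}
\item[(S1)] The matchings $\mu$ and $\nu$ cover the same agents. If $e\in\nu\setminus\mu$, then one member of $e$ prefers $\nu$ to $\mu$ and the other prefers $\mu$ to $\nu$.
\item[(S2)] Giving each man the worse of his two partners yields a stable matching $\mu\vee\nu$, in which each woman has the better of hers. The opposite choice yields a stable matching $\mu\wedge\nu$. A set of stable matchings closed under $\vee$ and $\wedge$ is a \emph{sublattice}.
\item[(S3)] Using the rotation poset, one can compute in polynomial time a ring family with $N\le n^2+2$ and an efficiently computable bijection from its members to the stable matchings. The bijection turns $\cup$ and $\cap$ into $\vee$ and $\wedge$. For each stable pair $e$ one can also compute $i_e,j_e\in V$ such that the matching of $S$ contains $e$ exactly when $i_e\in S$ and $j_e\notin S$.
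\end{itemize}
Thus we can forbid a stable pair $e$ by adding the implication $i_e\Rightarrow j_e$.

\section{General Results}

This section contains two lemmas on submodular minimization that do not depend on the uncertainty model. Throughout, $f$ is submodular on a nonempty ring family $\cR$ with $N$ elements in its ground set, and $f^*$ is the minimum of $f$. The first lemma is a simple perturbation argument.

\begin{lemma}\label{lem:noisy}
Suppose we have an oracle for a rational function $\tilde f$ on $\cR$ with $|\tilde f-f|\le\delta$. Then we can find $S\in\cR$ with $f(S)\le f^*+4\delta N^2$ in time polynomial in $N$ and the bit lengths of $\delta$ and the values of $\tilde f$.
\end{lemma}
\begin{proof}
Put $g(S)=\tilde f(S)-2\delta|S|^2$. If $A$ and $B$ are nested, the submodular inequality for $g$ is trivial. Otherwise
\[
|A\cup B|^2+|A\cap B|^2-|A|^2-|B|^2=2\,|A\setminus B|\,|B\setminus A|\ge2,
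\]
which compensates for the total error of at most $4\delta$ in the four values of $\tilde f$. So $g$ is submodular. A minimizer $S$ of $g$ has $f(S)\le f^*+2\delta+2\delta N^2$.
\end{proof}

The second lemma narrows the family so that \emph{all} remaining members are nearly optimal. Its decomposition of a set into a union of intersections is the one used to approximate submodular functions by cut functions in \cite{DDS13}. For distinct $i,j\in V$, let $f_{ij}$ be the minimum of $f$ over the members that contain $i$ and omit $j$, or $\infty$ if there are none. Note that $f_{\top\bot}=f^*$.

\begin{lemma}\label{lem:narrow}
Let $\tilde f_{ij}$ be within $\eta$ of $f_{ij}$ for all $i\ne j$, with $\tilde f_{ij}=\infty$ when $f_{ij}=\infty$. Obtain $\cR'$ from $\cR$ by adding $i\Rightarrow j$ whenever $\tilde f_{ij}>\tilde f_{\top\bot}+2\eta$. Then $\cR'$ contains every minimizer of $f$, and $f\le f^*+4\eta N^2$ on $\cR'$.
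\end{lemma}
\begin{proof}
If a minimizer contains $i$ and omits $j$, then $\tilde f_{ij}\le f^*+\eta\le\tilde f_{\top\bot}+2\eta$. Hence it violates no added implication.

Now let $S\in\cR'$. For $i\in S$ and $j\notin S$ the implication $i\Rightarrow j$ was not added. So some $S_{ij}\in\cR$ contains $i$, omits $j$, and has $f(S_{ij})\le f^*+4\eta$. We have
\[
S=\bigcup_{i\in S}\ \bigcap_{j\notin S}S_{ij}.
\]
The function $f-f^*$ is submodular and nonnegative. Its value on a union or intersection of two sets is therefore at most the sum of its values on those sets. At most $N^2$ sets $S_{ij}$ occur, and the bound follows.
\end{proof}

\section{Compact Indifference Model}

\subsection{Log-Supermodularity of the Stability Probability}

Fix a tie-breaking $\sigma$. We call a sublattice $\cL$ of its stable matchings \emph{unambiguous} if no pair both belongs to a member of $\cL$ and is a double threat to a member of $\cL$. In the next theorem, $\sigma$ defines the lattice operations, whereas $p$ refers to a fresh random tie-breaking.

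\begin{theorem}\label{thm:lsm}
If $\cL$ is unambiguous, then $p(\mu)\,p(\nu)\le p(\mu\vee\nu)\,p(\mu\wedge\nu)$ for all $\mu,\nu\in\cL$.
\end{theorem}
\begin{proof}
The integrand in \eqref{eq:int} depends on $\mu$. We first replace it by one function that works for all of $\cL$. Let $H_{a,e}(y)$ be $1$ if $y\ge r_a(e)+1$ and $0$ otherwise. For $e=(m,w)\in E$ define
\[
\varphi_e(u)=
\begin{cases}
1-F_{m,e}(u_m)F_{w,e}(u_w)&\text{if $e$ lies in no member of $\cL$,}\\[2pt]
\bigl(1-F_{m,e}(u_m)H_{w,e}(u_w)\bigr)\bigl(1-H_{m,e}(u_m)F_{w,e}(u_w)\bigr)&\text{otherwise,}
\end{cases}
\]
and put $G=\prod_{e\in E}\varphi_e$. We claim that
\begin{equation}\label{eq:common}
p(\mu)=\int_{Q(\mu)}G(u)\,du\qquad\text{for every }\mu\in\cL.
\end{equation}
Fix $\mu\in\cL$ and $u\in Q(\mu)$. A pair that lies in no member of $\cL$ contributes the same factor to $G$ as to \eqref{eq:int}. For any other pair $e$ there are three cases.
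\begin{itemize}
\item If $e\in\mu$, both values of $H$ are $0$, so $\varphi_e(u)=1$.
\item If $e\notin\mu$ is not a threat, then $F=H=0$ at one of its members. Both $\varphi_e(u)$ and the factor in \eqref{eq:int} equal $1$.
\item If $e$ is a threat, then it has exactly one tight member, because $\mu$ is weakly stable and $\cL$ is unambiguous. Say this member is $m$. Then $H_{m,e}(u_m)=0$ and $F_{w,e}(u_w)=H_{w,e}(u_w)=1$. Both factors equal $1-F_{m,e}(u_m)$.
\end{itemize}
This proves \eqref{eq:common}.

For $u,v\in\mathbb{R}^n$, let $u\sqcup v$ take the maximum in each man's coordinate and the minimum in each woman's coordinate. Let $u\sqcap v$ do the opposite. The function $G$ is a product of factors $1-A(u_m)B(u_w)$, where $A$ and $B$ are nondecreasing with values in $[0,1]$. For $0\le a\le a'\le1$ and $0\le b\le b'\le1$,
\[
(1-a'b)(1-ab')-(1-ab)(1-a'b')=(a'-a)(b'-b)\ge0 .
\]
Applying this to each factor gives $G(u)G(v)\le G(u\sqcup v)G(u\sqcap v)$. Moreover, since $\sigma$ refines the ranks, (S2) shows that $u\in Q(\mu)$ and $v\in Q(\nu)$ imply $u\sqcup v\in Q(\mu\vee\nu)$ and $u\sqcap v\in Q(\mu\wedge\nu)$.

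We now use the continuous four functions theorem \cite{AD78,KR80}. It states that nonnegative integrable functions on $\mathbb{R}^n$ with $g_1(u)g_2(v)\le g_3(\max(u,v))\,g_4(\min(u,v))$ for all $u,v$ satisfy $\int g_1\int g_2\le\int g_3\int g_4$. Negate the women's coordinates, and apply it to $G$ multiplied by the indicators of $Q(\mu)$, $Q(\nu)$, $Q(\mu\vee\nu)$ and $Q(\mu\wedge\nu)$. By \eqref{eq:common}, this is the required inequality.
\end{proof}

The hypothesis cannot be dropped. In Example~\ref{ex:one}, the matchings $\alpha'\cup\gamma$ and $\alpha\cup\gamma'$ have meet $\alpha\cup\gamma$ and join $\alpha'\cup\gamma'$, and $25/144>1/6$.

\subsection{Sampling an Unambiguous Lattice}

We next delete stable pairs at random, in the spirit of color-coding \cite{AYZ95}. The optimum may have $n/2$ pairs, so we cannot afford to put each of them at risk. We therefore protect one class of pairs unconditionally, and show that a likely matching has few pairs outside that class.

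Given $\sigma$, a stable pair $e$ and a member $a$ of $e$, define the \emph{height} $h_a(e)$ as the number of stable pairs in $a$'s tie containing $e$ that $a$ ranks no higher than $e$ under $\sigma$. The count includes $e$, so $1\le h_a(e)<n$. Consider the following procedure.
\begin{enumerate}
\item Draw a uniformly random tie-breaking $\sigma$, and compute its stable pairs and their heights.
\item For each agent $a$ and each tie $T$ of $a$, including ties of size one, independently draw $J_{a,T}\in\{1,\dots,n\}$ with $\Pr[J_{a,T}=j]=\frac1{j(j+1)}$ for $j<n$.
\item \emph{Keep} a stable pair $e$ if (i) both its heights are $1$, or (ii) for both $a\in e$ we have $h_a(e)=J_{a,T}$, where $T$ is $a$'s tie containing $e$.
\item Let $\cL$ be the set of stable matchings of $\sigma$ that use only kept pairs.
\end{enumerate}
By (S3), $\cL$ is a possibly empty sublattice, and we obtain its ring family in polynomial time.

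\begin{theorem}\label{thm:isolate}
The lattice $\cL$ is always unambiguous, and $\Pr[\mu\in\cL]\ge p(\mu)^9$ for every matching $\mu$.
\end{theorem}
\begin{proof}
Suppose $e\in\nu\in\cL$ is a double threat to $\mu\in\cL$. By (S1), one member $a$ of $e$ prefers $\mu(a)$ to $e$ under $\sigma$, and the other member $b$ prefers $e$ to $\mu(b)$. Both members are tight, so $\mu(a)$ is tied with $e$ for $a$, and $\mu(b)$ is tied with $e$ for $b$. Consequently
\[
h_a(\mu(a))>h_a(e)\ge1\qquad\text{and}\qquad h_b(e)>h_b(\mu(b))\ge1 .
\]
Neither $\mu(a)$ nor $e$ satisfies (i), so both satisfy (ii). But they lie in the same tie $T$ of $a$, so $h_a(\mu(a))=J_{a,T}=h_a(e)$. This contradiction proves the first claim.

For the second claim, fix $\mu$ with $p=p(\mu)>0$. Let $\mathcal{S}$ be the event that $\mu$ is stable under $\sigma$. For an agent $a$, let $D_a-1$ be the number of pairs $e=\{a,b\}\notin\mu$ such that $r_a(e)=r_a(\mu(a))$ and $b$ prefers $e$ to $\mu(b)$ under $\sigma$. Put
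\[
X=\prod_{w\in W}D_w,\qquad Y=\prod_{m\in M}D_m .
\]
The men's strict lists determine $X$. Given those lists, $\mathcal{S}$ requires every matched woman $w$ to rank $\mu(w)$ first among $D_w$ specified tied pairs. These events are independent, so $\mathcal{S}$ has conditional probability at most $1/X$. Hence $\Exp[X\mathbf{1}_{\mathcal S}]\le1$, that is, $\Exp[X\mid\mathcal S]\le1/p$. By symmetry, $\Exp[Y\mid\mathcal S]\le1/p$.

Now fix $\sigma$ for which $\mathcal S$ holds, and let $a$ be matched in $\mu$. If $\{a,b\}$ is a stable pair that $a$ ranks below $\mu(a)$ in the same tie, then $b$ prefers it to $\mu(b)$ by (S1). Thus $h_a(\mu(a))\le D_a$. A pair of $\mu$ with heights $(1,1)$ is always kept. A pair with heights $(i,j)\ne(1,1)$ is kept with probability
\[
\frac1{i(i+1)\,j(j+1)}\ge(ij)^{-4},
\]
since $2k(k+1)\le k^4$ for $k\ge2$. Different pairs of $\mu$ use different variables $J_{a,T}$, so all are kept with probability at least $(XY)^{-4}$. Two applications of Jensen's inequality give
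\[
\Pr[\mu\in\cL]\ \ge\ p\,\Exp\bigl[(XY)^{-4}\bigm|\mathcal S\bigr]
\ \ge\ p\exp\bigl(-4\,\Exp[\ln X+\ln Y\mid\mathcal S]\bigr)\ \ge\ p^9 .\qedhere
\]
\end{proof}

\subsection{Evaluating the Stability Probability}

Submodular minimization needs a value oracle. We use two. The first is exact, and is fast on matchings that are likely to be stable.

\begin{theorem}\label{thm:exact}
For a weakly stable matching $\mu$, \textsc{StabilityProbability} can be solved exactly and deterministically in time $\poly(n)\,p(\mu)^{-16}$.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the graph on the agents whose edges are the double threats to $\mu$. Given an ordering of the agents, let $d_a$ be the number of neighbors of $a$ in $\Gamma$ that come later than $a$.

We evaluate \eqref{eq:threat} by eliminating variables from last to first. Start with the constant polynomial $1$. To eliminate $x_b$, multiply by the unused factors of \eqref{eq:threat} that contain $x_b$, and integrate over $x_b$. During this step $x_b$ has degree at most $n$, and every other remaining variable $x_a$ has degree at most $d_a$. The coefficients have common denominator $((n+1)!)^n$, and their absolute values sum to at most $2^{|E|}$. The running time is therefore $\poly(n)\prod_a(1+d_a)$. It remains to find a good ordering.

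Consider the convex function
\[
\Phi(\tau)=\sum_a\tau_a+\sum_{ab\in\Gamma}\exp(-\tau_a-\tau_b),\qquad\tau\in[0,\infty)^n .
\]
At a minimizer put $\lambda_{ab}=\exp(-\tau_a-\tau_b)$. The first-order conditions say that $\sum_b\lambda_{ab}\le1$ for every $a$, with equality if $\tau_a>0$. Thus $\sum_a\tau_a=\sum_{ab}\lambda_{ab}(\tau_a+\tau_b)$, and
\begin{equation}\label{eq:phi}
\min\Phi=\sum_{ab\in\Gamma}\lambda_{ab}\bigl(1+\ln(1/\lambda_{ab})\bigr).
\end{equation}
Finner's generalization of H\"older's inequality \cite{Fin92} states that, for positive edge weights summing to at most $1$ at each vertex and nonnegative functions $g_{ab}$ on $[0,1]^2$,
\[
\int_{[0,1]^n}\prod_{ab}g_{ab}(x_a,x_b)\,dx\le\prod_{ab}\Bigl(\iint g_{ab}^{1/\lambda_{ab}}\Bigr)^{\lambda_{ab}} .
\]
For $z\ge1$ we have
\[
\int_0^1\!\!\int_0^1(1-xy)^z\,dy\,dx\le\int_0^1\min\Bigl\{1,\frac1{(z+1)x}\Bigr\}dx=\frac{1+\ln(z+1)}{z+1}\le\exp\Bigl(-\frac{1+\ln z}8\Bigr).
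\]
To check the last step, let $\psi(z)=\ln(z+1)-\ln(1+\ln(z+1))-(1+\ln z)/8$. Then $\psi(1)>0.04$, and
\[
\psi'(z)=\frac{\ln(z+1)}{(z+1)(1+\ln(z+1))}-\frac1{8z}\ge\frac{0.4}{2z}-\frac1{8z}>0 .
\]
Discard the factors of \eqref{eq:threat} that do not come from double threats, and apply Finner's inequality with $g_{ab}=1-x_ax_b$. By \eqref{eq:phi} we get $p(\mu)\le\exp(-\frac18\min\Phi)$.

The first-order conditions also place the minimizer in $[0,\ln n]^n$. By convex optimization \cite{GLS88}, we can therefore compute in polynomial time a vector $\tau\ge0$ with
\[
\Phi(\tau)\le\min\Phi+1\le8\ln(1/p(\mu))+1 .
\]
Order the agents by nonincreasing $\tau_a$. Then
\[
1+d_a\le\exp(2\tau_a)\bigl(1+d_a\exp(-2\tau_a)\bigr)\le\exp\Bigl(2\tau_a+\sum_{\substack{b\text{ later than }a\\ ab\in\Gamma}}\exp(-\tau_a-\tau_b)\Bigr).
\]
Multiplying over $a$ gives $\prod_a(1+d_a)\le\exp(2\Phi(\tau))=O(p(\mu)^{-16})$.
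\end{proof}

A lattice that contains the optimum may also contain matchings that are too unlikely for Theorem~\ref{thm:exact}. To discard them we use a second, approximate oracle. It is an application of volume estimation and serves only as a subroutine.

\begin{lemma}\label{lem:estimate}
For a weakly stable $\mu$, we can estimate $\ln p(\mu)$ within additive error $\delta$, with failure probability at most $\zeta$, in time $\poly(n,1/\delta,\log(1/\zeta))$.
\end{lemma}
\begin{proof}
Take independent standard exponential variables $Z_a$ for the agents and $Z_e$ for the threats, $d$ variables in all. Each $x_a=\exp(-Z_a)$ is uniform on $(0,1]$. So \eqref{eq:threat} is the probability that $Z_e\le\sum_{a\text{ tight in }e}Z_a$ for every threat $e$. These inequalities define a cone $C$. Since $Z$ divided by the sum of its coordinates is uniform on the standard simplex,
\[
p(\mu)=d!\cdot\mathrm{vol}\bigl\{z\in C: z\ge0,\ \textstyle\sum_i z_i\le1\bigr\}.
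\]
This is an explicitly described full-dimensional rational polytope. The algorithm of Dyer, Frieze and Kannan \cite{DFK91} estimates the volume of such a polytope within relative error $\varepsilon$, with failure probability $\zeta$, in time polynomial in its description, $1/\varepsilon$ and $\log(1/\zeta)$.
\end{proof}

\subsection{An Algorithm for Ties on Both Sides}

\begin{theorem}\label{thm:main}
For the compact indifference model there is a randomized algorithm that, given an instance and $q\in(0,1]$, runs in time $\poly(n,1/q)$ and either reports failure or returns a matching with its exact stability probability. If $p^*\ge q$, it returns a most stable matching with probability at least $1-2^{-n}$.
\end{theorem}
\begin{proof}
The algorithm performs independent trials. A trial samples the lattice $\cL$ of Theorem~\ref{thm:isolate}, and ends if $\cL$ is empty. Otherwise let $\cR$ be its ring family. All members of $\cL$ are weakly stable, so $f=-\ln p$ is finite on $\cR$. By Theorem~\ref{thm:lsm}, $f$ is submodular. Put $\eta=1/(4N^2)$ and $\delta=\eta/(5N^2)$. The trial continues in two phases.

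\emph{Narrowing.} We answer queries about $f$ by Lemma~\ref{lem:estimate}, with error $\delta$ and failure probability $2^{-N-n}$, and store each answer for reuse. For the analysis, imagine that answers for all of the at most $2^N$ members of $\cR$ are drawn in advance. With probability at least $1-2^{-n}$ they form a function $\tilde f$ with $|\tilde f-f|\le\delta$.

For each $i\ne j$, add the implications $\top\Rightarrow i$ and $j\Rightarrow\bot$ to $\cR$, and apply Lemma~\ref{lem:noisy} if the resulting family is nonempty. The value of $\tilde f$ at the returned set is within $5\delta N^2=\eta$ of $f_{ij}$. Lemma~\ref{lem:narrow} then gives a ring family $\cR'$ that contains all minimizers of $f$ and on which $f\le f^*+1$.

\emph{Exact optimization.} Let $Z\le(n!)^n$ be the number of tie-breakings. Every stability probability is a multiple of $1/Z$ in $[0,1]$, so distinct values of $f$ differ by at least $1/Z$. We apply Lemma~\ref{lem:noisy} to $\cR'$ with accuracy $1/(5ZN^2)$, which has polynomial bit length. Each query is answered by computing $p$ exactly with Theorem~\ref{thm:exact} and rounding its logarithm. The result is an exact minimizer of $f$, which the trial returns with its probability.

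Suppose that $p^*\ge q$, that $\cL$ contains a most stable matching, and that the estimates are accurate. Then every member of $\cR'$ has stability probability at least $q/3$. The trial therefore takes time $\poly(n,1/q)$ and returns a most stable matching. We abort any trial that exceeds this time bound.

By Theorem~\ref{thm:isolate}, when $p^*\ge q$ each trial succeeds with probability at least $q^9/2$. We run $\lceil2nq^{-9}\rceil$ trials and return the best matching found. They all fail with probability at most $\exp(-n)$.
\end{proof}

\begin{corollary}\label{cor:main}
In the compact indifference model, each of the following can be found with probability at least $1-2^{-n}$:
\begin{itemize}
\item[(a)] a most stable matching in time $\poly(n,1/p^*)$, without prior knowledge of $p^*$;
\item[(b)] a matching $\mu$ with $p(\mu)\ge p^*-\varepsilon$ in time $\poly(n,1/\varepsilon)$;
\item[(c)] a most stable matching in time $\poly(n)\,\ell^{O(k)}$, if $k$ agents, on either side, have ties and every tie has size at most $\ell$.
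\end{itemize}
\end{corollary}
\begin{proof}
For (a), try $q=1,\frac12,\frac14,\dots$ until a matching of probability at least $q$ is returned. This cannot happen while $q>p^*$, and Theorem~\ref{thm:main} applies to the first $q\le p^*$. For (b), take $q=\varepsilon$ and return any matching in case of failure. For (c), a weakly stable matching is stable whenever each matched agent puts its own pair first in its tie, so $p^*\ge\ell^{-k}$.
\end{proof}

\subsection{An Algorithm for School Choice}

If only one side has ties, there are no double threats, and the whole lattice of a tie-breaking is unambiguous. In this case we can also allow capacities. Let students have strict lists. Let each school $c$ have a capacity $\kappa_c\ge1$ and a priority list whose ties it breaks independently and uniformly. Here $\mu(c)$ denotes the set of students at $c$. A student and an acceptable school block if the student prefers the school to her assignment, and the school has a free seat or ranks her above one of its students.

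Facts (S2) and (S3) extend to this setting by splitting schools into seats, with students in the role of men. Two further facts are standard \cite{GI89,RS90}. A school with a free seat in one stable matching has the same students in all of them. Also, $\mu\vee\nu$ and $\mu\wedge\nu$ give each school $c$ the sets $\mu(c)$ and $\nu(c)$ in some order.

\begin{theorem}\label{thm:school}
In school choice, $-\ln p$ is submodular on the lattice of stable matchings of every tie-breaking. A most stable matching can be found in time $\poly(n)/p^*$ with probability at least $1-2^{-n}$.
\end{theorem}
\begin{proof}
Fix a tie-breaking $\sigma$. Since the students are certain, $p(\mu)$ is the product over schools of the probability that the school is in no blocking pair. A school with a free seat contributes $1$ throughout the lattice. So fix a full school $c$.

Let $A(\mu)$ be the set of students who form an acceptable pair with $c$ and weakly prefer $c$ to their assignment in $\mu$. Then
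\[
A(\mu\vee\nu)=A(\mu)\cup A(\nu),\qquad A(\mu\wedge\nu)=A(\mu)\cap A(\nu).
\]
Let $T_\mu$ be the worst tie of $c$ that meets $\mu(c)$, and let $k_\mu=|\mu(c)\cap T_\mu|$. By stability, every student of $A(\mu)$ in a better tie belongs to $\mu(c)$. Hence $c$ contributes $1/\beta(\mu)$, where
\[
\beta(\mu)=\binom{|A(\mu)\cap T_\mu|}{k_\mu}.
\]
We must show that $\beta(\mu\vee\nu)\beta(\mu\wedge\nu)\le\beta(\mu)\beta(\nu)$. We may assume that $c$ receives $\nu(c)$ in $\mu\vee\nu$ and $\mu(c)$ in $\mu\wedge\nu$. Then $\mu(c)\subseteq A(\mu\wedge\nu)\subseteq A(\nu)$. The set $\nu(c)$ consists of the $\kappa_c$ best members of $A(\nu)$ under $\sigma$, so $T_\nu$ is at least as good as $T_\mu$.

If $T_\nu$ is strictly better, then $A(\mu)\cap T_\nu\subseteq\mu(c)\subseteq A(\nu)$. Thus $\beta(\mu\vee\nu)=\beta(\nu)$. Clearly $\beta(\mu\wedge\nu)\le\beta(\mu)$, and the inequality follows.

Otherwise $T_\mu=T_\nu=T$. The students of $\mu(c)$ in better ties lie in $A(\nu)$ and hence in $\nu(c)$, so $k_\nu\le k_\mu$. Put $X=A(\mu)\cap T$ and $Y=A(\nu)\cap T$, so that $|Y|\ge|X\cap Y|\ge k_\mu$. Add the elements of $X\setminus Y$ one at a time, both to $Y$ and to $X\cap Y$. For $x\ge k$, the ratio
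\[
\binom{x+1}k\Big/\binom xk=\frac{x+1}{x+1-k}
\]
is nonincreasing in $x$ and nondecreasing in $k$. Therefore $\beta(\mu\vee\nu)/\beta(\nu)\le\beta(\mu)/\beta(\mu\wedge\nu)$, as required.

The product formula computes $p$ exactly in polynomial time. As in the last phase of Theorem~\ref{thm:main}, we can thus maximize $p$ exactly over the lattice of $\sigma$ in polynomial time. A random $\sigma$ has a given most stable matching in its lattice with probability $p^*$. So $\lceil n/q\rceil$ samples suffice if $p^*\ge q$, and we halve $q$ as in Corollary~\ref{cor:main}(a).
\end{proof}

\begin{remark}
With unit capacities, the theorem also holds for weighted lotteries. Suppose a school orders each tie by repeatedly drawing a student with probability proportional to a given positive rational weight $\omega$ (the Plackett--Luce model). Then $\beta(\mu)=\omega(A(\mu)\cap T_\mu)/\omega(\mu(c))$. The first case of the proof is unchanged, and the second becomes $\omega(X\cup Y)\,\omega(X\cap Y)\le\omega(X)\,\omega(Y)$. The probabilities are rationals of polynomial length, so exact optimization works as before.
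\end{remark}

\subsection{The Dependence on the Stability Probability}

We now show that the dependence on $1/p^*$ cannot be made subpolynomial, and that additive approximation cannot be replaced by multiplicative approximation. The Exponential Time Hypothesis (ETH) implies that 3-SAT formulas of length $s$ cannot be decided in time $2^{o(s)}$ \cite{IPZ01}. For randomized algorithms we use its randomized version.

\begin{theorem}\label{thm:hard}
The following hold even if only women have ties and all ties have size two.
\begin{itemize}
\item[(a)] Under ETH, no algorithm decides whether $p^*\ge q$ in time $\poly(n)\,(1/q)^{o(1)}$.
\item[(b)] For every fixed $\varepsilon\in(0,\frac12)$, it is NP-hard to distinguish $p^*\ge2^{-n^\varepsilon}$ from $p^*\le2^{-n^{1-\varepsilon}}$.
\end{itemize}
\end{theorem}
\begin{proof}
Take a 3-SAT formula of length $s$ in which each variable occurs negatively at most once. This restriction costs only a constant factor in length: replace each literal occurrence by a new positive variable, and link the new variables belonging to one old variable by a cycle of implications with the appropriate signs. Let $K\le s$ be the number of positive occurrences, and let $R$ be a parameter.

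There is a man $C$ for each clause $C$ and a woman $v_x$ for each variable $x$. For each positive occurrence $o$ of $x$ in $C$ there are a man $a_o$ and a woman $v_o$. We add men $g_1,\dots,g_R,g'_0,\dots,g'_R$ and women $y_0,\dots,y_R,z_1,\dots,z_R$. The lists are as follows, where $1\le i\le R$ and each bracketed group is in an arbitrary strict order.
\[
\begin{array}{ll@{\qquad}ll}
C: & [v_o\text{ for }o\text{ in }C,\ v_x\text{ for }\neg x\text{ in }C]\ \ y_0 & v_o: & (C\ \ a_o)\\
a_o: & v_o\ \ v_x & v_x: & [a_o\text{ for }o\text{ of }x]\ \ [\text{the clause with }\neg x]\\
g_i: & z_i\ \ y_i & y_0: & [\text{all clause men}]\ \ g'_0\\
g'_{i-1}: & y_{i-1}\ \ z_i\ \ y_i & z_i: & (g_i\ \ g'_{i-1})\\
g'_R: & y_R & y_i: & g_i\ \ g'_{i-1}\ \ g'_i
\end{array}
\]

Suppose the formula has a satisfying assignment. Break the tie of $v_o$ in favor of $C$ exactly when the variable of $o$ is true, and run man-proposing deferred acceptance. For a true variable, no woman $v_o$ rejects her clause man. For a false variable $x$, no $a_o$ is rejected by $v_o$, so $v_x$ does not reject her clause man. Hence no clause man reaches $y_0$, and all men $g_i$ and $g'_i$ receive their first choices. The resulting matching is stable however the women $z_i$ break their ties. Thus $p^*\ge2^{-K}$.

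Suppose the formula is unsatisfiable, and let $\mu$ be weakly stable. Call $x$ false if $v_x$ is matched to a clause man, and true otherwise. If a clause man is matched to $v_o$, then the variable $x$ of $o$ is true, since otherwise $(a_o,v_x)$ blocks with certainty. So every clause whose man is matched to a woman $v_o$ or $v_x$ is satisfied. Some clause man is therefore single or matched to $y_0$, which forces $(g'_0,y_0)\notin\mu$.

If $(g'_{i-1},y_{i-1})\notin\mu$, weak stability forces $z_i$ to be matched to $g_i$ or $g'_{i-1}$. The other of these two men strictly prefers $z_i$ to his assignment, and they block with probability $1/2$. That man is single or matched to $y_i$, which forces $(g'_i,y_i)\notin\mu$. By induction, each of the $R$ women $z_i$ independently blocks with probability $1/2$. Thus $p^*\le2^{-R}$.

We have $n=4R+O(s)$. For (a), take $R=K+1$ and $q=2^{-K}$. For (b), take $R=s^{\lceil2/\varepsilon\rceil}$, so that $K\le n^\varepsilon$ and $R\ge n^{1-\varepsilon}$ for large $s$.
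\end{proof}

\section{Lottery Model}

For general independent lotteries, the problem remains hard when the optimum is large. We reduce from \textsc{Length-Bounded Cut}: given an undirected graph, vertices $s,t$ and an integer $\ell$, delete as few edges as possible so that the distance from $s$ to $t$ is at least $\ell$. It is NP-hard to approximate within $1.1377$ \cite{BEH10}. Under the Unique Games Conjecture it is NP-hard to approximate within any constant \cite{Lee17}.

\begin{theorem}\label{thm:lottery}
The following hold in the lottery model, even if all men are certain and each woman has at most two possible lists.
\begin{itemize}
\item[(a)] It is NP-hard to find $\mu$ with $p(\mu)\ge p^*-1/100$, even when $p^*\ge0.9$.
\item[(b)] Under the Unique Games Conjecture, for every fixed $\varepsilon\in(0,\frac12)$ it is NP-hard to find $\mu$ with $p(\mu)\ge\varepsilon$ when $p^*\ge1-\varepsilon$.
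\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $\ell$ is at most the number of vertices and that the minimum cut has size $k\ge1$. A \emph{labeling} assigns $X_v\in\{0,\dots,\ell\}$ to each vertex $v$, with $X_s=\ell$ and $X_t=0$. It \emph{stretches} an edge $uv$ if $|X_u-X_v|\ge2$. The stretched edges form a feasible cut. Conversely, after deleting a feasible cut, the labeling $X_v=\max\{0,\ell-\mathrm{dist}(s,v)\}$ stretches only deleted edges. So $k$ is the minimum number of stretched edges.

Replace each edge by two opposite arcs, and discard the arcs that enter $s$ or leave $t$. The stretched edges correspond bijectively to the arcs $(u,v)$ with $X_u\ge X_v+2$. Let $B$ be $\ell+1$ times the number of arcs. Each vertex $v$ has a gadget of men $m_{v,i}$ and women $w_{v,i}$, for $i\in\mathbb{Z}_B$. The acceptable pairs are of two kinds.
\begin{itemize}
\item The \emph{inner pairs} of \emph{level} $j$ are $(m_{v,i},w_{v,i+j})$, for $0\le j\le\ell$. The gadget of $s$ has only level $\ell$, and the gadget of $t$ has only level $0$.
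\item For each arc $\alpha=(u,v)$, choose a woman $w_\alpha$ in the gadget of $v$ and men $m_{\alpha,2},\dots,m_{\alpha,\ell}$ in the gadget of $u$, never choosing an agent twice. The \emph{outer pairs} are $(m_{\alpha,j},w_\alpha)$.
\end{itemize}
Men prefer lower levels, and $m_{\alpha,j}$ treats his outer pair as having level $j-\frac12$. A woman's \emph{main list} has her inner pairs in decreasing order of level, followed by her outer pairs. Each $w_\alpha$ also has an \emph{alternative list}, which she uses with a probability $\delta$ chosen below. It is in decreasing order of level, with $(m_{\alpha,j},w_\alpha)$ treated as having level $j-\frac32$.

For a labeling $X$, let $\mu_X$ consist of the inner pairs of level $X_v$ in each gadget $v$. An inner pair never blocks $\mu_X$, and an outer pair does not block it under the main lists. Under the alternative list of $w_\alpha$, for $\alpha=(u,v)$, the pair $(m_{\alpha,j},w_\alpha)$ blocks exactly when $X_u\ge j$ and $X_v\le j-2$. Such a $j$ exists exactly when $X_u\ge X_v+2$. Hence
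\begin{equation}\label{eq:stretch}
p(\mu_X)=(1-\delta)^{c(X)},
\end{equation}
where $c(X)$ is the number of stretched edges.

We claim that every matching $\mu$ that is stable under the main lists has the form $\mu_X$. Compare it with the stable matching $\mu_0$ given by the labeling that is zero outside $s$. Since $\mu_0$ is perfect, so is $\mu$, by (S1). Each woman in the gadget of $s$ has just one acceptable man, so that gadget is matched internally. Both members of any remaining outer pair prefer $\mu_0$ to that pair. By (S1), $\mu$ therefore has no outer pair.

Now take $v\ne s,t$, and let $j$ be the highest level that $\mu$ uses in its gadget. If $j\ge1$ and $w_{v,i}$ is matched at level $j$, then her partner prefers $w_{v,i-1}$, his pair of level $j-1$. Stability forces $w_{v,i-1}$ to be matched at level $j$ as well. Going around $\mathbb{Z}_B$ shows that the whole gadget uses level $j$. This proves the claim.

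Any other matching is blocked by some woman under her main list, and so has stability probability at most $\delta$. We may try all values of $k$ and keep the smallest cut found, so assume that $k$ is known.

For (a), set $\delta=1/(10k)$. By \eqref{eq:stretch}, $p^*=(1-\delta)^k\ge0.9$. A matching with $p(\mu)\ge p^*-1/100$ must be some $\mu_X$, and it satisfies $(1-\delta)^{c(X)-k}\ge89/90$. Thus $\delta(c(X)-k)\le1/89$, and $c(X)\le(1+10/89)k<1.1377k$.

For (b), set $\delta=\varepsilon/(2k)$, so that $p^*\ge1-\varepsilon$. A matching with $p(\mu)\ge\varepsilon$ must be some $\mu_X$ with $\delta\,c(X)\le\ln(1/\varepsilon)$. This gives a cut within the constant factor $(2/\varepsilon)\ln(1/\varepsilon)$ of the minimum.
\end{proof}

\section{Future work}

Several questions remain. Our algorithms are randomized, and we do not know whether deterministic time $\poly(n,1/p^*)$ is possible. It would also be useful to bring the running time for two-sided ties down to the $\poly(n)/p^*$ that we obtain for school choice. Theorem~\ref{thm:lsm} uses both bipartiteness and the independence of the agents' lotteries. It therefore does not cover roommates problems, or markets in which all schools break ties with one common lottery. Finally, Theorems~\ref{thm:main} and~\ref{thm:lottery} raise the question of exactly which families of preference distributions allow a likely matching to be found whenever one exists.

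\end{document}
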